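\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\left\| #1\right\|}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assu}{Assumption}
\newtheorem{rem}{Remark}

\title{A short proof of the high-frequency expansion of the invariant measure for Markov-modulated ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study an ODE driven by a Markov process running at speed $\varepsilon^{-1}$, whose averaged flow contracts to a point. Monmarché and Strickler showed that the invariant measures of this system can be expanded to any order in $\varepsilon$, and computed the first correction. We give a short and self-contained proof of their theorem, with no finite-time expansion and no boundary layer. The chain rule and the Markov property show that every invariant measure satisfies an exact identity $\mu_\varepsilon=\mu_0+\varepsilon\mu_\varepsilon T$, where $T$ is an explicit operator which does not depend on $\varepsilon$. Iterating this identity proves the theorem, and gives a formula for each coefficient and for the remainder.
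\end{abstract}

\section{Introduction}

Consider a family $(F_s)_{s\in\mathcal S}$ of vector fields on a compact smooth manifold $\mathcal M$, and a Markov process $(\sigma_t)_{t\geqslant0}$ on $\mathcal S$ with invariant law $\pi$. For $\varepsilon>0$, they define the Markov-modulated ODE
\begin{equation}\label{eq:ode}
X'(t)=F_{\sigma_{t/\varepsilon}}\big(X(t)\big)\,.
\end{equation}
When $\varepsilon$ is small, $X$ approximately follows the flow $(\varphi_t)_{t\geqslant0}$ of the averaged field
\[
\bar F(x)=\int_{\mathcal S}F_s(x)\,\pi(\dd s)\,.
\]
Suppose that this flow brings all of $\mathcal M$ to a point $\bar x$ exponentially fast. Monmarché and Strickler \cite[Theorem 1]{MS} proved that any invariant probability measure $\mu_\varepsilon$ of $(X(t),\sigma_{t/\varepsilon})_{t\geqslant 0}$ then has an asymptotic expansion in powers of $\varepsilon$, with leading term $\mu_0=\delta_{\bar x}\otimes\pi$. This result gives access to Lyapunov exponents and population growth rates in rapidly varying environments \cite{MS,MSS}.

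Their proof adapts the method of Talay and Tubaro \cite{TT} and has three stages. First, as in \cite{PTW}, the semigroup is expanded at a fixed time. This takes two coupled hierarchies of correctors, one of them for the initial layer, inductive estimates on both, and a Feynman--Kac bound on the remainder. Second, this expansion is carried over to $\mu_\varepsilon$ through a discrete Poisson equation with an auxiliary time step. Third, the time step is sent to zero to identify the first coefficient. The purpose of this note is to replace these three stages by the identity
\begin{equation}\label{eq:key}
\mu_\varepsilon f=\mu_0f+\varepsilon\,\mu_\varepsilon(Tf)\,,
\end{equation}
in which $T$ is an explicit operator on test functions that does not depend on $\varepsilon$. It is derived directly from the stationary process, and the whole expansion follows by substituting it into itself.

The ingredients have a long history. Correcting a test function by the solution of a Poisson equation is the perturbed test function method \cite{PSV,Kushner}, and Poisson equations are used in \cite{MST} to study the invariant measures of numerical schemes. Iterating an identity such as \eqref{eq:key} is standard for regular perturbations of finite Markov chains \cite{Schweitzer}. Apart from \cite{MS}, the closest work is that of Allmeier and Gast \cite{AG23,AG24}. They combine a Poisson equation for the environment with one for the averaged flow to obtain the first-order stationary bias of mean-field models in a finite environment, and prove similar results for stochastic approximation. For linear stochastic approximation with Markovian noise, a full series for the bias is obtained in \cite{HCX}. What is specific to this note is the observation that, for \eqref{eq:ode}, the two Poisson equations close up into the exact recursion \eqref{eq:key}, together with a derivation of it that is valid on a general space $\mathcal S$ and never uses the generator of $\sigma$. No result from these references is needed in the proof.

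The rest of the introduction fixes the framework. Section~\ref{sec:expansion} contains the statement of the expansion (Theorem~\ref{thm:main}) and its complete proof. Section~\ref{sec:applications}, on which the proof does not depend, computes $T$ in two of the models of \cite{MS}.

\bigskip

The manifold $\mathcal M$ may have a boundary or corners (in the applications it is an interval or a simplex). The process $\sigma$ is taken progressively measurable, so that the time integrals below make sense, and $\mathcal Q_tf(s)=\mathbb E_s f(\sigma_t)$ is its semigroup. Let $\mathcal B$ be the space of measurable functions $f:\mathcal M\times\mathcal S\to\R$ that are smooth in $x$ and satisfy
\[
\norm{f}_j:=\sum_{|\alpha|\leqslant j}\|\partial_x^\alpha f\|_\infty<\infty\qquad\text{for all }j\in\N\,.
\]
Both $\mathcal Q_t$ and $\pi$ act on the variable $s$ alone. Thus $\pi f$ is a smooth function on $\mathcal M$, and such functions are viewed as elements of $\mathcal B$ that do not depend on $s$.

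\begin{assu}\label{assu:settings}
\leavevmode
\begin{enumerate}
\item The components of $(x,s)\mapsto F_s(x)$ belong to $\mathcal B$, and the solutions of \eqref{eq:ode} almost surely exist and stay in $\mathcal M$ for all $t\geqslant0$.
\item There are $C,\gamma>0$ such that $\|\mathcal Q_tf-\pi f\|_\infty\leqslant Ce^{-\gamma t}\|f\|_\infty$ whenever $t\geqslant 0$ and $f:\mathcal S\to\R$ is bounded and measurable.
\end{enumerate}
\end{assu}

In \cite{MS}, the fields and the test functions are taken in a subspace $\mathcal A\subset\mathcal B$, defined by asking in addition that all derivatives in $x$ lie in the domain of the generator $Q$ of $\sigma$. We will not need this restriction.

By differentiation under the integral sign, $\mathcal Q_t$ and $\pi$ commute with $\partial_x^\alpha$. Hence, for $f\in\mathcal B$ and $j\in\N$,
\begin{equation}\label{eq:mixing}
\norm{\mathcal Q_tf-\pi f}_j\leqslant Ce^{-\gamma t}\norm{f}_j\,.
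\end{equation}
By \eqref{eq:mixing} and the Leibniz rule respectively, the two operators
\[
Q^{-1}f=\int_0^\infty(\pi f-\mathcal Q_tf)\,\dd t\,,\qquad L_cf(x,s)=F_s(x)\cdot\nabla_xf(x,s)
\]
map $\mathcal B$ into itself, with $\norm{Q^{-1}f}_j\leqslant (C/\gamma)\norm{f}_j$ and $\norm{L_cf}_j\leqslant C_j\norm{f}_{j+1}$ for some constants $C_j$.

\section{High-frequency expansion}\label{sec:expansion}

From now on, $\varepsilon>0$ is arbitrary and $\mu_\varepsilon$ denotes any invariant probability measure of the Markov process $(X(t),\sigma_{t/\varepsilon})_{t\geqslant0}$. Its invariance is used only through the following stationary form of Duhamel's formula.

\begin{prop}\label{prop:duhamel}
Under Assumption~\ref{assu:settings}, for all $g\in\mathcal B$ and $t\geqslant0$,
\begin{equation}\label{eq:duhamel}
\mu_\varepsilon g=\mu_\varepsilon(\mathcal Q_tg)+\varepsilon\int_0^t\mu_\varepsilon(L_c\mathcal Q_rg)\,\dd r\,.
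\end{equation}
\end{prop}

\begin{proof}
Start the process from $\mu_\varepsilon$ and set $Y_r=X(\varepsilon r)$. Then $(Y_r,\sigma_r)$ has law $\mu_\varepsilon$ for every $r$, and $Y$ is a Lipschitz path with $Y_r'=\varepsilon F_{\sigma_r}(Y_r)$ for almost every $r$. Apply the chain rule to $r\mapsto g(Y_r,\sigma_t)$, the second argument being frozen at its final value:
\[
g(Y_t,\sigma_t)=g(Y_0,\sigma_t)+\varepsilon\int_0^tF_{\sigma_r}(Y_r)\cdot\nabla_xg(Y_r,\sigma_t)\,\dd r\,.
\]
All terms are bounded, so we may take expectations and use Fubini's theorem. By the Markov property, for $r\leqslant t$ the law of $\sigma_t$ given $(Y_r,\sigma_r)$ is $\mathcal Q_{t-r}(\sigma_r,\cdot)$. The first term on the right therefore has expectation $\mu_\varepsilon(\mathcal Q_tg)$, and the integrand has expectation
\[
\mathbb E\big[F_{\sigma_r}(Y_r)\cdot(\mathcal Q_{t-r}\nabla_xg)(Y_r,\sigma_r)\big]=\mu_\varepsilon(L_c\mathcal Q_{t-r}g)\,.
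\]
Changing $r$ into $t-r$ gives \eqref{eq:duhamel}.
\end{proof}

The condition on the averaged flow is the same as in \cite{MS}.

\begin{assu}\label{assu:flow}
There is $\bar x\in\mathcal M$ with the following property: for each $j\in\N$, there are $K_j,\eta_j>0$ such that
\[
\norm{f\circ\varphi_t-f(\bar x)}_j\leqslant K_je^{-\eta_jt}\norm{f}_{j+1}\qquad\text{for all } f\in\mathcal C^\infty(\mathcal M),\ t\geqslant0\,.
\]
\end{assu}

Let $\mu_0=\delta_{\bar x}\otimes\pi$, so that $\mu_0f=\pi f(\bar x)$. For $f\in\mathcal B$, define
\begin{equation}\label{eq:T}
h(x)=\int_0^\infty\big(\pi f(\bar x)-\pi f(\varphi_r(x))\big)\,\dd r\,,\qquad Tf=L_cQ^{-1}(L_ch-f)\,.
\end{equation}
By Assumption~\ref{assu:flow} applied to $\pi f$, the integral converges in every norm $\norm{\cdot}_j$. Hence $h$ is smooth, and $T$ is a linear map from $\mathcal B$ to itself which does not depend on $\varepsilon$. Since $\mathcal A\subset\mathcal B$, the next statement contains \cite[Theorem~1]{MS}.

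\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{assu:settings} and \ref{assu:flow} hold. For $f\in\mathcal B$, set
\[
c_k=\mu_0(T^kf)\,,\qquad M_n=\|T^{n+1}f\|_\infty<\infty\,.
\]
Then, for every $n\in\N$, every $\varepsilon>0$ and every invariant probability measure $\mu_\varepsilon$,
\begin{equation}\label{eq:expansion}
\Big|\mu_\varepsilon f-\mu_0f-\sum_{k=1}^nc_k\varepsilon^k\Big|\leqslant M_n\varepsilon^{n+1}\,.
\end{equation}
In particular, the first coefficient is $c_1=\pi L_cQ^{-1}(L_ch-f)(\bar x)$.
\end{thm}

\begin{proof}
We first establish the identity \eqref{eq:key}, and then iterate it.

\textbf{Step 1.} By the flow property,
\[
h(\varphi_t(x))=\int_t^\infty\big(\mu_0f-\pi f(\varphi_r(x))\big)\,\dd r\,.
\]
Differentiating at $t=0$ gives
\begin{equation}\label{eq:poisson}
\pi L_ch=\bar F\cdot\nabla h=\pi f-\mu_0f\,.
\end{equation}
Moreover, $h$ does not depend on $s$, so $\mathcal Q_rh=h$, and \eqref{eq:duhamel} applied to $h$ gives $\mu_\varepsilon(L_ch)=0$. The function $g=f-L_ch\in\mathcal B$ thus satisfies
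\[
\mu_\varepsilon g=\mu_\varepsilon f\qquad\text{and}\qquad\pi g(x)=\mu_0f\quad\text{for all }x\in\mathcal M\,.
\]
Since $\pi g$ is constant, $L_c\pi g=0$, and \eqref{eq:duhamel} applied to $g$ can be written
\[
\mu_\varepsilon f=\mu_\varepsilon(\mathcal Q_tg)+\varepsilon\,\mu_\varepsilon\Big(L_c\int_0^t(\mathcal Q_rg-\pi g)\,\dd r\Big)\,.
\]
Let $t\to\infty$. By \eqref{eq:mixing}, $\mathcal Q_tg$ converges uniformly to $\mu_0f$, and the integral converges to $-Q^{-1}g$ in the norm $\norm{\cdot}_1$. As $-L_cQ^{-1}g=Tf$, we obtain
\[
\mu_\varepsilon f=\mu_0f+\varepsilon\,\mu_\varepsilon(Tf)\,.
\]

\textbf{Step 2.} This holds for every element of $\mathcal B$. Applying it in turn to $Tf,\dots,T^nf$ yields
\[
\mu_\varepsilon f=\sum_{k=0}^n\varepsilon^k\mu_0(T^kf)+\varepsilon^{n+1}\mu_\varepsilon(T^{n+1}f)\,,
\]
and \eqref{eq:expansion} follows because $\mu_\varepsilon$ is a probability measure.
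\end{proof}

\begin{rem}
Each of the maps $f\mapsto h$ and $L_c$ loses at most one derivative, and $Q^{-1}$ loses none. Hence $M_n\leqslant C'_n\norm{f}_{3n+3}$, with $C_n'$ independent of $f$.
\end{rem}

\begin{rem}
When $\mathcal S$ is finite, the process has generator $L_c+\varepsilon^{-1}Q$, and Step~1 amounts to integrating against $\mu_\varepsilon$ the perturbed test function identity
\[
\big(L_c+\varepsilon^{-1}Q\big)\big(h+\varepsilon Q^{-1}g\big)=f-\mu_0f-\varepsilon Tf\,.
\]
For a general $\mathcal S$, Proposition~\ref{prop:duhamel} spares us from describing the domain of this generator.
\end{rem}

\section{Applications}\label{sec:applications}

In both examples, $\sigma$ satisfies the second part of Assumption~\ref{assu:settings}, and a bar over a coefficient denotes its average under $\pi$.

\subsection{Top Lyapunov exponent of cooperative linear systems}

Let $A$ be a bounded measurable map from $\mathcal S$ to the $m\times m$ matrices with non-negative off-diagonal entries, and suppose that $\bar A$ is irreducible. Let $\lambda$ be the Perron eigenvalue of $\bar A$, and let $\bar x,\bar y$ be positive right and left eigenvectors with $\bar y^\intercal\bar x=1$. If $z$ is a non-zero, non-negative solution of $z'(t)=A(\sigma_{t/\varepsilon})z(t)$, then $X=z/(\bar y^\intercal z)$ solves \eqref{eq:ode} with
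\[
\mathcal M=\{x\in\R_+^m:\bar y^\intercal x=1\}\,,\qquad F_s(x)=(I-x\bar y^\intercal)A(s)x\,.
\]
Moreover, $(\ln\bar y^\intercal z)'(t)=f(X(t),\sigma_{t/\varepsilon})$ with $f(x,s)=\bar y^\intercal A(s)x$. The mean growth rate at equilibrium is therefore $\Lambda_\varepsilon=\mu_\varepsilon f$; see \cite{BLST} for its identification with the top Lyapunov exponent.

On $\mathcal M$ the averaged flow is linear, $\varphi_t(x)=e^{t(\bar A-\lambda I)}x$, so Assumption~\ref{assu:flow} follows from the Perron--Frobenius theorem. Since $\pi f=\lambda$ is constant on $\mathcal M$, we have $h=0$ and
\[
Tf(x,s)=-L_cQ^{-1}f(x,s)=\bar y^\intercal(Q^{-1}A)(s)\,(x\bar y^\intercal-I)A(s)x\,.
\]
Evaluating at $\bar x$, we recover the formula of \cite[Section 3.1]{MS}:
\[
\Lambda_\varepsilon=\lambda+\varepsilon\int_{\mathcal S}\bar y^\intercal(Q^{-1}A)(s)\,(\bar x\bar y^\intercal-I)A(s)\bar x\,\pi(\dd s)+O(\varepsilon^2)\,.
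\]

\subsection{Invasion rate in a Lotka--Volterra model, to second order}

Let a resident species follow the logistic fields $F_s(x)=x(a(s)-b(s)x)$, where $a,b$ are measurable and bounded above and below by positive constants. Take for $\mathcal M$ a compact interval of $(0,\infty)$ whose interior contains all the ratios $a(s)/b(s)$. A rare second species with per capita growth rate $f(x,s)=\rho(s)+\kappa(s)x$, where $\rho,\kappa$ are bounded and measurable, has invasion rate $\mu_\varepsilon f$; see \cite{BL} and \cite[Section~3.3]{MS}.

Here $\bar x=\bar a/\bar b$ and $1/\varphi_t(x)-1/\bar x=e^{-\bar at}(1/x-1/\bar x)$, so Assumption~\ref{assu:flow} holds. Since $\bar F(x)=-\bar bx(x-\bar x)$, equation \eqref{eq:poisson} gives, for any test function $f$ and $x\neq\bar x$,
\begin{equation}\label{eq:logistic}
L_ch=-\frac{a-bx}{\bar b}\cdot\frac{\pi f(x)-\pi f(\bar x)}{x-\bar x}\,.
\end{equation}
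In particular, $T$ maps polynomials in $x$ to polynomials in $x$. Introduce the following functions on $\mathcal S$:
\[
u=a-b\bar x\,,\qquad w=Q^{-1}\Big(\frac{\bar\kappa}{\bar b}\,b-\kappa\Big)\,,\qquad v=(a-2b\bar x)w\,.
\]
For $f=\rho+\kappa x$, formulas \eqref{eq:T} and \eqref{eq:logistic} give
\[
Tf=x(a-bx)w=\bar xuw+v(x-\bar x)-bw(x-\bar x)^2\,.
\]
When $f$ is replaced by $Tf$, the difference quotient in \eqref{eq:logistic} equals $\pi(v)-\pi(bw)(x-\bar x)$. Applying \eqref{eq:T} once more and evaluating at $\bar x$, we get
\[
\mu_\varepsilon f=\bar\rho+\bar\kappa\bar x+c_1\varepsilon+c_2\varepsilon^2+O(\varepsilon^3)\,,
\]
with
\[
c_1=\bar x\,\pi(uw)\,,\qquad c_2=\bar x\,\pi\left[u\,Q^{-1}\left(\frac{\pi(v)\,b+\pi(bw)\,u}{\bar b}-v\right)\right].
\]
The coefficient $c_1$ is the one found in \cite{MS}.

\end{document}
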